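\documentclass{amsart}

\usepackage{amssymb, mathtools, enumerate}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\pair}{pair}
\DeclareMathOperator{\fst}{fst}
\DeclareMathOperator{\snd}{snd}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\rest}{\mathbin\vartriangleright}
\newcommand{\arest}{\mathbin{\vartriangleright'}}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\conj}{\mathbin{\&}}
\newcommand{\updatesymb}{[\phantom x]}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\algebra}[1]{\mathfrak{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

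\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Undecidability for representation by partial functions]{Undecidability and non-axiomatisability for representation by partial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when representability of finite algebras by $n$-ary partial functions is decidable. The classification covers every $n$ and every signature consisting of composition and any of intersection, difference, zero, domain restriction, antidomain restriction, update, preferential union, domain, fixset, the projections, antidomain, and range. Representability is undecidable exactly when $n \geq 2$ and one of the last three is present. In particular, no algorithm recognises the finite algebras that are isomorphic to the binary part of a partial clone. The same condition characterises undecidability of representability on a finite base, and failure of the finite representation property. For $n \geq 2$ and signatures containing antidomain restriction and intersection, it also characterises when the completely representable algebras do not form an elementary class. For unary functions, undecidability appears one level up: no algorithm decides, given finitely many operations defined by terms in composition, intersection, and antidomain, whether their representation class is finitely axiomatisable.
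\end{abstract}

\maketitle

\section{Introduction}

An \emph{algebra of partial functions} is a set of partial functions closed under some chosen operations, and an abstract algebra is \emph{representable} if it is isomorphic to one. The basic problem raised by a choice of operations is to describe the representable algebras.

The corresponding problem for binary relations is notoriously badly behaved: representability of finite algebras is undecidable for relation algebras \cite{hh-undecidable} and for many of their reducts \cite{hirsch-jackson}. The record for partial functions is very different. Finite axiomatisations are known for dozens of signatures \cite{js-modal,hjm,js-restriction}, and finite representable algebras have repeatedly been shown to have representations on finite sets \cite{hjm,mclean-mikulas}. Functions of several arguments have a similar body of positive results \cite{dudek-trokhimenko,mclean-multiplace}.

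The contrast extends to \emph{complete} representations, in which the meets or joins that exist in the algebra become intersections or unions. The completely representable relation algebras do not form an elementary class \cite{hh-complete}. For unary partial functions, McLean \cite{mclean-complete} gave finite first-order axiomatisations of complete representability for 14 signatures containing \emph{antidomain restriction}.

This paper asks how far the good behaviour of partial functions extends. Few limits were known. Preferential union on its own is not finitely axiomatisable \cite{js-override}, there is a signature of unary functions, outside the list considered here, without the finite representation property \cite{mclean-mikulas}, and undecidability arises if the functions are required to be injective \cite{gould-kambites}. We know of no earlier undecidability theorem for representability by unrestricted partial functions under the standard operations.

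In Section~\ref{sec:definitions} we define the operations, for functions of any arity $n$. In Section~\ref{sec:finite} we construct finite representations for all the signatures that will turn out to be decidable. In Section~\ref{sec:definable} we show that when $n \geq 2$, composition and the projections can express any two-variable Horn clause about the base.

In Section~\ref{sec:undecidability} we prove the first main result (Theorem~\ref{thm:classification}). For a signature containing composition, \emph{representability of finite algebras is undecidable if and only if $n \geq 2$ and the signature contains the projections, antidomain, or range}. The same line divides the signatures for decidability of representability on a finite base and for the finite representation property. The simplest undecidable case is that of binary partial functions under composition and the two projections. This is the direct analogue of a transformation monoid, and a Cayley-style theorem does hold if one makes the functions unary, makes them total, or omits the projections \cite{dudek-trokhimenko}.

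We use the classical notion of representation, in which projections are total. The finite axiomatisations with antidomain in \cite{mclean-multiplace} concern a more liberal notion, which allows direct products; there, our representations are called \emph{square}. With range in the signature, we obtain undecidability for the liberal notion too.

In Section~\ref{sec:complete} we prove the second main result (Theorem~\ref{thm:complete}). For $n \geq 2$ and signatures containing composition, antidomain restriction, and intersection, \emph{complete representability is elementary exactly in the decidable cases}. In the other cases no set of infinitary sentences axiomatises it. Thus the axiomatisations in \cite{mclean-complete} for signatures containing antidomain have no counterpart in any higher arity.

In Section~\ref{sec:unary} we return to unary functions for the third main result (Theorem~\ref{thm:unary}): \emph{no algorithm decides whether a given signature has a finitely axiomatisable representation class}. This holds even if the signature must contain composition and antidomain, and all its operations must be defined by terms in composition, intersection, and antidomain.

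Section~\ref{sec:problems} lists some open problems.

\section{Algebras of partial functions of arbitrary arity}\label{sec:definitions}

Let $n \geq 1$. An \defn{$n$-ary partial function} on a set $X$, the \defn{base}, is a partial function from $X^n$ to $X$. We identify functions with their graphs and write $\bar x$ for $(x_1, \dots, x_n)$.

\begin{definition}
We consider the following operations on $n$-ary partial functions on $X$.
\begin{itemize}
\item The \defn{composition} $\langle f_1, \dots, f_n\rangle \compo g$ sends $\bar x$ to $g(f_1(\bar x), \dots, f_n(\bar x))$. It is defined when every $f_i$ is defined at $\bar x$ and $g$ is defined at the resulting tuple.
\item \defn{Intersection} $\wedge$, \defn{difference} $\setminus$, and \defn{zero} $0 = \varnothing$ have their set-theoretic meanings.
\item The \defn{domain restriction} $f \rest g$ and the \defn{antidomain restriction} $f \arest g$ are the restrictions of $g$ to $\dom(f)$ and to its complement respectively.
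\item The \defn{preferential union} $f \sqcup g$ is $f \cup (f \arest g)$, and the \defn{update} $f[g]$ is $f \rest (g \sqcup f)$.
\item For $1 \leq i \leq n$, the \defn{projection} $\pi_i$ is the constant denoting the total function $\bar x \mapsto x_i$.
\item The \defn{domain}, \defn{antidomain}, and \defn{fixset} operations are
\[\D_i(f) = f \rest \pi_i, \qquad \A_i(f) = f \arest \pi_i, \qquad \F_i(f) = f \wedge \pi_i.\]
\item The \defn{range} $\R_i(f)$ is the restriction of $\pi_i$ to $\{\bar x \mid x_i \in \ran(f)\}$.
\end{itemize}
\end{definition}

An indexed family is included in a signature either entirely or not at all. Until Section~\ref{sec:unary}, a \defn{signature} is a set $\sigma$ with
\[\{\compo\} \subseteq \sigma \subseteq \{\compo, \wedge, \setminus, 0, \rest, \arest, \sqcup, \updatesymb, \D, \F, \pi, \A, \R\}.\]

\begin{definition}
A \defn{representation} of a $\sigma$-algebra is an embedding into the $\sigma$-algebra of all $n$-ary partial functions on some base. An algebra is \defn{representable} if it has a representation, and \defn{finitely representable} if it has one on a finite base. The \defn{finite representation property} says that every finite representable algebra is finitely representable.
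\end{definition}

\begin{definition}
The pair $(n, \sigma)$ is \defn{wild} if $n \geq 2$ and $\sigma$ contains at least one of $\pi$, $\A$, and $\R$. Otherwise it is \defn{tame}.
\end{definition}

Suppose ${\arest} \in \sigma$. Then $0 = a \arest a$ and $a \rest b = (a \arest b) \arest b$ are term operations. A representable algebra is partially ordered by putting $a \leq b$ when $a \rest b = a$, and every representation turns this order into inclusion. Note that $\arest$ is itself a term operation in the presence of $\A$, since $a \arest b = \langle \A_1(a), \dots, \A_n(a)\rangle \compo b$.

\begin{definition}
Let ${\arest} \in \sigma$. A representation $\theta$ of a $\sigma$-algebra is
\begin{itemize}
\item \defn{join complete} if $\theta(\bigvee S) = \bigcup \theta[S]$ whenever $\bigvee S$ exists;
\item \defn{meet complete} if $\theta(\bigwedge S) = \bigcap \theta[S]$ whenever $S \neq \varnothing$ and $\bigwedge S$ exists;
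\item \defn{atomic} if each $\theta(a)$ is the union of the $\theta(c)$ for the atoms $c \leq a$.
\end{itemize}
\end{definition}

\begin{theorem}[McLean {\cite[Sections~3 and~4]{mclean-complete}}]\label{thm:mclean}
If ${\arest} \in \sigma$, then meet-complete representations are join complete. If also ${\wedge} \in \sigma$, then a representation is meet complete if and only if it is join complete, if and only if it is atomic.
\end{theorem}

This is proved for unary functions, but it concerns only $\arest$ and $\wedge$. So it holds for every $n$, as we may regard an $n$-ary partial function on $X$ as a unary one on $X^n \amalg X$. When both $\arest$ and $\wedge$ are present we simply say \defn{complete}.

\section{Finite representations}\label{sec:finite}

In this section we deal with the tame pairs. The finite representation property is already known for many of them \cite{hjm,mclean-mikulas,mclean-multiplace}; we give uniform arguments in order to cover them all. The first is the familiar restriction to what can be reached from a given tuple.

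\begin{lemma}\label{lem:local}
Suppose $\sigma$ contains none of $\pi$, $\A$, and $\R$. Let $\algebra F$ be a $\sigma$-algebra of $n$-ary partial functions on $X$, and let $Z \subseteq X^n$ be such that any two distinct members of $\algebra F$ differ somewhere on $Z$. For $\bar x \in Z$, put
\[V_{\bar x} = \{h(\bar x) \mid h \in \algebra F,\ \bar x \in \dom(h)\}, \qquad T_{\bar x} = V_{\bar x}^n \cup \{\bar x\}.\]
Then sending $f$ to the disjoint union of its restrictions to the sets $T_{\bar x}$ is a representation of $\algebra F$ on the disjoint union of the sets $V_{\bar x} \cup \{x_1, \dots, x_n\}$.
\end{lemma}

\begin{proof}
As $\algebra F$ is closed under composition, its members map $T_{\bar x}$ into $V_{\bar x}$. Hence restriction to $T_{\bar x}$ preserves composition. It preserves the other operations because their values at a tuple depend only on that tuple and the values of the arguments there. Every operation in $\sigma$ is undefined at any tuple where all its arguments are undefined. So tuples outside the sets $T_{\bar x}$ play no role, and the map is a homomorphism. It is injective by the choice of $Z$.
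\end{proof}

\begin{proposition}\label{prop:tame}
Let $(n, \sigma)$ be tame. A representable $\sigma$-algebra with $m$ elements, $m$ finite, has a representation on a base of size at most $\max\{m^2(m+n), (m+2)^{m+1}\}$.
\end{proposition}

\begin{proof}
Let the algebra be an algebra $\algebra F$ of partial functions on $X$. If $\sigma$ contains none of $\pi$, $\A$, and $\R$, apply Lemma~\ref{lem:local} with $|Z| \leq m^2$.

Otherwise $n = 1$. Write $xf$ for $f(x)$. The \emph{cone} $C(x)$ consists of $x$ and all the points $xf$. It has at most $m+1$ elements and is closed under $\algebra F$, and we view it as a partial algebra with one unary operation for each $f \in \algebra F$. Let $Y$ be the set of pointed partial algebras $(C, c)$ that have universe included in $\{1, \dots, m+1\}$ and are isomorphic to some $(C(x), x)$. Since $(cf)g = c(f \compo g)$, such a pair is determined by $c$ and the values $cf$. Hence $|Y| \leq (m+2)^{m+1}$.

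Let $\theta(f)$ send $(C, c)$ to $(C(cf), cf)$ whenever $cf$ is defined, where the cone is now taken inside $C$. Then $d \mapsto (C(d), d)$ is an isomorphism from $C$ to the cone of $(C, c)$ in $Y$. So $X$ and $Y$ have the same pointed cones, up to isomorphism. The pointed cone of a point determines whether two members of $\algebra F$ differ there. For each operation $o$ other than $\R$, it also determines whether $g$ agrees there with $o(f_1, \dots, f_k)$. Therefore $\theta$ is injective and preserves all such operations.

Suppose $\R \in \sigma$. Comparing cones shows that $\theta(\R(f))$ is a restriction of the identity and is defined throughout the range of $\theta(f)$. Conversely, suppose it is defined at $(C, c) \cong (C(x), x)$. Then $x = zf$ for some $z$. The given numbering of $C(x)$ extends to an injective numbering of $C(z)$ by elements of $\{1, \dots, m+1\}$. This yields a point of $Y$ that $\theta(f)$ maps to $(C, c)$.
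\end{proof}

\section{Definable functions}\label{sec:definable}

Throughout this section $(n, \sigma)$ is wild. We describe how to pass from a partial algebra to an algebra of partial functions and back.

Our partial algebras have operations of arity one or two. An atomic formula $s = t$ asserts that both terms are defined and are equal. We treat a relation $P$ as the operation that has domain $P$ and returns its first argument, and $P(t)$, used as a formula, abbreviates $P(t) = P(t)$. Likewise for binary relations.

\begin{definition}
Let $M$ be a partial algebra. Then $\algebra B(M)$ is the set of $n$-ary partial functions $f$ on $M$ admitting a definition by finitely many cases: there are mutually exclusive quantifier-free formulas $\varphi_1, \dots, \varphi_k$ and terms $t_1, \dots, t_k$ such that $f$ agrees with $t_j$ where $\varphi_j$ holds and is undefined elsewhere. An $n$-tuple is \defn{isolated} if there is a smallest quantifier-free definable subset of $M^n$ containing it.
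\end{definition}

\begin{lemma}\label{lem:definable}
Let $M$ be a partial algebra.
\begin{enumerate}
\item\label{item:closed} The set $\algebra B(M)$ is closed under all our operations except possibly $\R$. It is closed under $\R$ if the range of each of its members is quantifier-free definable.
\item\label{item:bound} If the language of $M$ is finite and every $n$-tuple generates at most $m$ elements, then every $n$-tuple is isolated, and $|\algebra B(M)|$ is bounded by a number computable from $n$, $m$, and the language.
\item\label{item:atomic} If every $n$-tuple is isolated, then the identity representation of $\algebra B(M)$ is meet complete and join complete.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item:closed} Closure under composition follows by substituting terms. The projections belong to $\algebra B(M)$. For $f, g \in \algebra B(M)$, the conditions `$f$ is defined' and `$f$ and $g$ agree' are quantifier free, which deals with all the remaining operations except $\R$. The assertion about $\R$ is immediate.

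\eqref{item:bound} Call two tuples equivalent if an isomorphism between the subalgebras they generate takes one to the other. Equivalent tuples satisfy the same quantifier-free formulas, and we can compute a bound $\tau$ on the number of classes. So there are finitely many quantifier-free definable subsets of $M^n$, and every tuple is isolated. A member of $\algebra B(M)$ is determined by its behaviour at one tuple from each class, and its value at a tuple lies in the subalgebra that tuple generates. Hence $|\algebra B(M)| \leq (m+1)^\tau$.

\eqref{item:atomic} If $\bar x \in \dom(f)$, the restriction of $f$ to the smallest definable set containing $\bar x$ is an atom. So the representation is atomic, and we apply Theorem~\ref{thm:mclean} to the operations $\arest$ and $\wedge$.
\end{proof}

For the reverse direction, write $\langle a \rangle$ for $\langle a, \dots, a\rangle$ and $\langle a, b\rangle$ for $\langle a, b, \dots, b\rangle$. Take variables $p_1, \dots, p_n, q$, and a variable $\hat f$ for each operation symbol $f$ of a language of partial algebras. We translate terms, and conjunctions of atomic formulas, in the two variables $x, y$ as follows.
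\begin{align*}
x^* &= p_1 & y^* &= p_2\\
f(s)^* &= \langle s^*\rangle \compo \hat f & f(s,t)^* &= \langle s^*, t^*\rangle \compo \hat f\\
(s = t)^* &= \langle p_1, \langle s^*, t^*\rangle \compo q\rangle \compo p_1 & (\alpha \conj \beta)^* &= \langle \alpha^*, \beta^*\rangle \compo p_1
\end{align*}
Let $\Delta$ consist of the equations
\begin{equation}\label{eq:q}
\langle p_1\rangle \compo q = p_1, \qquad \langle p_1, \langle p_1, p_2\rangle \compo q\rangle \compo p_1 = \langle p_2, \langle p_1, p_2\rangle \compo q\rangle \compo p_1,
\end{equation}
together with the following, for $1 \leq i \leq n$:
\begin{itemize}
\item if $\pi \in \sigma$, the equations $p_i = \pi_i$;
\item if $\A \in \sigma$, the equations $p_i = \A_i(\langle \A_1(q), \dots, \A_n(q)\rangle \compo q)$;
\item if $\R \in \sigma$, the equations $p_i = \R_i(p_1)$ and $\langle p_1, \dots, p_n\rangle \compo p_1 = p_1$.
\end{itemize}

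An assignment of $n$-ary partial functions on $X$ to the variables \defn{induces} a partial algebra on $X$, given by $f(a) = \hat f(a, \dots, a)$ or $f(a,b) = \hat f(a, b, \dots, b)$. The \defn{standard assignment} in $\algebra B(M)$ takes $p_i = \pi_i$ and $q = \pi_1 \wedge \pi_2$, and takes $\hat f$ to be $f$ with dummy arguments added. It satisfies $\Delta$ and induces $M$.

\begin{lemma}\label{lem:translation}
Suppose an assignment of $n$-ary partial functions on $X$ satisfies $\Delta$. Then one of the following holds.
\begin{enumerate}
\item Every $p_i$, and hence every $\alpha^*$, is empty.
\item Every $p_i$ equals $\pi_i$, and every $\alpha^*$ is the restriction of $\pi_1$ to those tuples whose first two entries satisfy $\alpha$ in the induced partial algebra.
\end{enumerate}
In the second case, a clause $\forall x, y\,(\alpha \to \beta)$ holds in the induced partial algebra if and only if $\alpha^* = (\alpha \conj \beta)^*$.
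\end{lemma}

\begin{proof}
If $\pi$ or $\A$ is in $\sigma$ then $p_i = \pi_i$, since $\langle \A_1(q), \dots, \A_n(q)\rangle \compo q$ is empty. Suppose $\R \in \sigma$, and let $Y = \ran(p_1)$. Then $p_i$ is the restriction of $\pi_i$ to the tuples with $x_i \in Y$. The last equation of $\Delta$ shows that $x_1 \in Y$ implies $x_2 \in Y$ for all $\bar x \in X^n$. So $Y = \varnothing$ or $Y = X$.

Now assume $p_i = \pi_i$ for all $i$. Then $\langle a, b\rangle \compo p_1 = b \rest a$. The equations \eqref{eq:q} therefore imply that $q(x_1, x_2, \dots, x_2)$ is defined exactly when $x_1 = x_2$. The description of $\alpha^*$ follows by induction, and the last assertion follows from it.
\end{proof}

\section{Undecidability}\label{sec:undecidability}

We now encode word problems for groups, which are also the source of undecidability in \cite{gould-kambites,hirsch-jackson}. We use three known facts.

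\begin{theorem}\label{thm:groups}
Consider pairs consisting of a finite presentation of a group $G$ and a word $w$ in its generators.
\begin{enumerate}
\item\label{item:nb} It is undecidable whether $w \neq 1$ in $G$ \textup{(Novikov and Boone; see \cite{lyndon-schupp})}.
\item\label{item:slob} It is undecidable whether $w \neq 1$ in some finite quotient of $G$ \textup{(Slobodskoi \cite{slobodskoi})}.
\item\label{item:higman} There is a pair with $w \neq 1$ in $G$ but $w = 1$ in every finite quotient of $G$ \textup{(Higman \cite{higman})}.
\end{enumerate}
\end{theorem}

By introducing generators for inverses and for prefixes of words, we can effectively put any such pair in the following form. The finite generating set $S$ contains $1$ and $w$. The relations are the equations $rs = t$ for $(r,s,t)$ in a set $T \subseteq S^3$. For each $s \in S$, the set $T$ contains $(1,s,s)$, and contains $(s,s',1)$ and $(s',s,1)$ for some $s'$.

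We need a finite algebra, of predictable size, all of whose representations carry an action of the possibly infinite group $G$. The idea is to make each multiplication by a generator require $n$ different points, called \emph{keys}. No $n$-tuple contains both a group element and all the keys, so the algebra sees only a bounded part of $G$. A representation, however, must contain all the keys together. The obstruction is thus one of joint embedding, a property known to be undecidable in other settings \cite{braunfeld}. Infinite algebras in which few generators produce little are also central to \cite{bmw}.

Let $(n, \sigma)$ be wild. For a quotient $H$ of $G$, define a partial algebra $M_H$ on
\[(H \times \{0, \dots, n\}) \amalg \{k_1, \dots, k_n\}.\]
It has unary relations $L_j = H \times \{j\}$ for $0 \leq j \leq n$ and $K_j = \{k_j\}$ for $1 \leq j \leq n$. Its other operations are given by
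\[c(h,j) = (h,0), \qquad u((h,j-1), k_j) = (h,j), \qquad f_s(h,n) = (hs, 0) \quad (s \in S),\]
and are undefined in all other cases. It satisfies the universal closures of the clauses
\begin{align}
L_0(x) &\to c(x) = x, \label{cl:ground}\\
L_{j-1}(x) \conj K_j(y) &\to L_j(u(x,y)) \conj c(u(x,y)) = c(x) && (1 \leq j \leq n), \label{cl:up}\\
L_n(x) &\to L_0(f_s(x)) \conj f_1(x) = c(x) && (s \in S), \label{cl:top}\\
f_r(x) = f_1(y) &\to f_t(x) = f_s(y) && ((r,s,t) \in T). \label{cl:relation}
\end{align}
If $w \neq 1$ in $H$, then it refutes the universal closure of each of
\begin{align}
K_j(x) &\to x = y && (1 \leq j \leq n), \label{cl:key}\\
L_n(x) &\to f_w(x) = f_1(x). \label{cl:w}
\end{align}
Let $\Phi$ be the existential $\sigma$-sentence asserting that some assignment satisfies $\Delta$, satisfies $\alpha^* = (\alpha \conj \beta)^*$ for each clause $\alpha \to \beta$ in \eqref{cl:ground}--\eqref{cl:relation}, and satisfies $\alpha^* \neq (\alpha \conj \beta)^*$ for each clause in \eqref{cl:key}--\eqref{cl:w}.

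\begin{lemma}\label{lem:sound}
There is a number $N$, computable from $n$ and $S$, such that if $w \neq 1$ in $H$ then $\algebra B(M_H)$ is a $\sigma$-algebra that satisfies $\Phi$ and has at most $N$ elements. Every $n$-tuple of $M_H$ is isolated.
\end{lemma}

\begin{proof}
Left multiplication by an element of $H$, fixing the keys, is an automorphism of $M_H$. The range of a member of $\algebra B(M_H)$ is invariant under automorphisms, so it is a union of sets $L_j$ and $K_j$. Hence $\algebra B(M_H)$ is a $\sigma$-algebra, by Lemma~\ref{lem:definable}\eqref{item:closed}. The standard assignment witnesses $\Phi$, by Lemma~\ref{lem:translation}.

An $n$-tuple of keys generates nothing new. Any other $n$-tuple omits some key $k_j$. Let $U$ be the set of at most $n$ elements of $H$ occurring in its entries. Then the tuple lies in
\[\{k_i \mid i \neq j\} \cup (U \times \{0, \dots, n\}) \cup (US \times \{0, \dots, j-1\}).\]
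This set is closed under the operations: the $f_s$ apply only to $L_n$, and $u$ cannot pass from $L_{j-1}$ to $L_j$ without $k_j$. It has at most $n + n(n+1)|S|$ elements, so Lemma~\ref{lem:definable}\eqref{item:bound} applies.
\end{proof}

\begin{lemma}\label{lem:action}
If a $\sigma$-algebra of $n$-ary partial functions on $X$ satisfies $\Phi$, then $G$ acts on a subset of $X$ with $w$ acting nontrivially.
\end{lemma}

\begin{proof}
Take an assignment witnessing $\Phi$. The inequations exclude the first case of Lemma~\ref{lem:translation}. So the induced partial algebra satisfies \eqref{cl:ground}--\eqref{cl:relation} and refutes each of \eqref{cl:key}--\eqref{cl:w}. In particular, every $K_j$ is nonempty.

Let $a \in L_0$. By \eqref{cl:ground} and $n$ applications of \eqref{cl:up}, there is $b \in L_n$ with $c(b) = a$. By \eqref{cl:top} we have $f_1(b) = a$, and we may define
\[a \cdot s = f_s(b) \in L_0.\]
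This does not depend on $b$, by \eqref{cl:relation} for the triple $(1,s,s)$. Clearly $a \cdot 1 = a$. If $(r,s,t) \in T$, choose $b' \in L_n$ with $f_1(b') = f_r(b)$. Then \eqref{cl:relation} gives
\[(a \cdot r) \cdot s = f_s(b') = f_t(b) = a \cdot t.\]
So the generators act on $L_0$ as permutations satisfying the relations of $G$. Since \eqref{cl:w} fails, $w$ moves some point.
\end{proof}

We can now prove the first of our main results.

\begin{theorem}\label{thm:classification}
For every $n \geq 1$ and every signature $\sigma$, the following are equivalent.
\begin{enumerate}
\item The pair $(n, \sigma)$ is tame.
\item Representability of finite $\sigma$-algebras by $n$-ary partial functions is decidable.
\item Finite representability of finite $\sigma$-algebras by $n$-ary partial functions is decidable.
\item The finite representation property holds.
\end{enumerate}
\end{theorem}

\begin{proof}
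If $(n, \sigma)$ is tame, the other statements follow from Proposition~\ref{prop:tame}. Suppose it is wild. Given a presentation and a word, compute $N$ and $\Phi$, and list, up to isomorphism, the finitely many $\sigma$-algebras that have at most $N$ elements and satisfy $\Phi$. By Lemmas~\ref{lem:sound} and~\ref{lem:action},
\begin{itemize}
\item some algebra on the list is representable if and only if $w \neq 1$ in $G$;
\item some algebra on the list is finitely representable if and only if $w \neq 1$ in some finite quotient of $G$.
\end{itemize}
The three parts of Theorem~\ref{thm:groups} now refute the other three statements in turn.
\end{proof}

\begin{corollary}
If $(n, \sigma)$ is wild, the class of representable $\sigma$-algebras is not finitely axiomatisable, even relative to the class of finite algebras. If also ${\arest} \in \sigma$, then meet-complete and join-complete representability of finite algebras are both undecidable.
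\end{corollary}

\begin{proof}
Satisfaction of a sentence in a finite algebra is decidable, which gives the first assertion. For the second, the identity representation of $\algebra B(M_H)$ is meet complete and join complete, by Lemma~\ref{lem:definable}\eqref{item:atomic}. So the same reduction applies.
\end{proof}

\begin{remark}
If $n \geq 2$ and $\R \in \sigma$, it is also undecidable whether a finite algebra embeds in a \emph{product} of representable algebras. To see this, replace the inequations for \eqref{cl:key} by the equations $\R_1(K_j(y)^*) = p_1$. These too say that each $K_j$ is nonempty, so both lemmas remain true. The new sentence contains only one inequation. Hence if it holds in a subalgebra of a product, it holds in one of the factors.
\end{remark}

\section{Complete representations}\label{sec:complete}

We turn to the question of when complete representability is a first-order property. The positive half adapts to higher arities the characterisation in \cite{mclean-complete} by atoms and a distributivity condition.

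\begin{proposition}\label{prop:elementary}
Let $\sigma$ contain $\arest$ and $\wedge$ but none of $\pi$, $\A$, and $\R$. A $\sigma$-algebra is completely representable if and only if it is representable, it is atomic, and it satisfies the following.
\begin{itemize}
\item[$(\dagger)$] If $a_1, \dots, a_n$ are atoms and $\langle a_1, \dots, a_n\rangle \compo b \neq 0$, then $\langle a_1, \dots, a_n\rangle \compo c \neq 0$ for some atom $c \leq b$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:mclean}, the complete representations are the atomic ones. An algebra with an atomic representation is clearly atomic and satisfies $(\dagger)$.

Conversely, let $\algebra F$ be an atomic algebra of partial functions satisfying $(\dagger)$. Form $Z$ by choosing one tuple from the domain of each atom. If $f \nleq g$, there is an atom below $(f \wedge g) \arest f$, and $f$ and $g$ differ at its chosen tuple. So Lemma~\ref{lem:local} gives a representation, which we show is atomic.

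Let $\bar x$ be the tuple chosen for the atom $a$. If $\dom(h)$ meets $\dom(a)$, then $h \rest a = a$, so $\dom(a) \subseteq \dom(h)$. It follows that $a \rest h$ is an atom for every such $h$. Now let $\bar y \in T_{\bar x} \cap \dom(b)$. If $\bar y = \bar x$, then $a \rest b$ is an atom below $b$ that is defined at $\bar y$. Otherwise $y_i = a_i(\bar x)$ for atoms $a_i$ with the same domain as $a$. By $(\dagger)$, there is an atom $c \leq b$ with $\langle a_1, \dots, a_n\rangle \compo c \neq 0$. The domain of this composite meets $\dom(a)$, so contains $\bar x$. Thus $c$ is defined at $\bar y$.
\end{proof}

For the negative half, let $(n, \sigma)$ be wild, with ${\arest} \in \sigma$. As for relation algebras \cite{hh-complete,hirsch-reducts}, we make complete representability depend on a comparison of infinite cardinals. Fix an infinite cardinal $\kappa$ and let $\lambda = (2^\kappa)^+$. By the Erd\H os--Rado theorem \cite{erdos-rado}, every colouring of the two-element subsets of $\lambda$ with $\kappa$ colours has a monochromatic triangle.

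Take disjoint sets $I$ of \emph{names} and $J$ of \emph{colours}, each of size $\lambda$. A \defn{labelled graph} is a set of vertices with a name for each vertex and a colour for each two-element subset, such that no triangle is monochromatic. Names may be repeated. A labelled graph $V$ is \defn{rich} if for all finite labelled graphs $U \subseteq U'$, every embedding of $U$ in $V$ extends to $U'$.

A rich graph can be built in $\lambda$ steps. Each step adds a vertex realising a prescribed one-point extension of a finite subgraph, and joins it to all the remaining vertices by distinct unused colours. Since $\lambda$ is regular and each stage poses $\lambda$ extension problems, the steps can be scheduled to solve them all. Fix a rich graph $V$.

For a labelled graph $U$, let $M(U)$ be the partial algebra on $U \amalg U^2$ with the pairing operation $\pair \colon U \times U \to U^2$, the coordinate maps $\fst, \snd \colon U^2 \to U$, a unary relation $P_i$ for each name $i$, and a binary relation $C_j$ for each colour $j$. Fix $J' \subseteq J$ of size $\kappa$. Let $\algebra B = \algebra B(M(V))$, and let $\algebra B'$ consist of the members of $\algebra B$ that have a definition mentioning no colour outside $J'$.

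\begin{lemma}\label{lem:rich}
Both $\algebra B$ and $\algebra B'$ are $\sigma$-algebras, and the identity representation of $\algebra B$ is meet complete and join complete.
\end{lemma}

\begin{proof}
Let $f$ be defined using only the names and colours in a finite set $Z$, and let $\mathcal L_Z$ be the corresponding sublanguage. We show that $\ran(f)$ is quantifier-free definable in $\mathcal L_Z$. There are finitely many quantifier-free $\mathcal L_Z$-types of elements. So it suffices to show that if $a$ and $a'$ have the same type and $a = f(\bar b)$, then $a' \in \ran(f)$.

The tuple $\bar b$ generates $M(U)$ for some finite $U \subseteq V$, which contains the one or two vertices making up $a$. In $U$, give these vertices the names of the corresponding vertices of $a'$. If $a$ and $a'$ are pairs with different colours, exchange these two colours throughout $U$. Only labels outside $Z$ are affected, and the result is a labelled graph. By richness, it embeds in $V$ so that $a$ goes to $a'$. The image $\bar b'$ of $\bar b$ satisfies $f(\bar b') = a'$.

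Hence both sets are $\sigma$-algebras, by Lemma~\ref{lem:definable}\eqref{item:closed}. Each $n$-tuple is isolated by the formula saying which entries are pairs and specifying the equalities, names, and colours among the vertices involved. So Lemma~\ref{lem:definable}\eqref{item:atomic} applies to $\algebra B$.
\end{proof}

\begin{lemma}\label{lem:equivalent}
The algebras $\algebra B$ and $\algebra B'$ satisfy the same sentences of $L_{\infty\kappa}$.
\end{lemma}

\begin{proof}
We first show that a permutation $\rho$ of $J$ gives an automorphism $\hat\rho$ of $\algebra B$, by replacing each $C_j$ by $C_{\rho(j)}$ in definitions. Richness has two consequences.
\begin{itemize}
\item A quantifier-free formula is satisfiable in $M(V)$ if and only if it is satisfiable in $M(U)$ for some finite labelled graph $U$.
\item A quantifier-free formula $\psi$ defines $\ran(f)$ if and only if, for every finite labelled graph $U$, the elements of $M(U)$ satisfying $\psi$ are those that are values of $f$ in $M(U')$ for some finite labelled graph $U' \supseteq U$. Here $f$ is evaluated using its definition.
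\end{itemize}
The class of finite labelled graphs is invariant under $\rho$. So the first point shows that $\hat\rho$ is a well-defined bijection, and the second that it preserves $\R$. It preserves the other operations because they are computed syntactically from definitions.

Consider the restrictions of the maps $\hat\rho$ to subsets of $\algebra B'$ of size less than $\kappa$. By the back-and-forth criterion for $L_{\infty\kappa}$ \cite{dickmann}, it is enough to show that each can be extended, within this family, by any fewer than $\kappa$ elements on either side. On the side of $\algebra B'$, keep the same $\rho$. On the other side, the domain of the map is defined using a set $Z \subseteq J'$ of colours, and the new elements of $\algebra B$ using a set $Z' \subseteq J$, both of size less than $\kappa$. As $|J' \setminus Z| = \kappa$, there is a permutation $\rho'$ agreeing with $\rho$ on $Z$ and with $Z' \subseteq \rho'[J']$. This provides the extension.
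\end{proof}

\begin{lemma}\label{lem:incomplete}
The algebra $\algebra B'$ has no join-complete representation.
\end{lemma}

\begin{proof}
Suppose $\theta$ is one. Apply $\theta$ to the standard assignment, for the language with all the names and the colours in $J'$, and let $M'$ be the induced partial algebra. Since $\theta(\pi_1) \neq \theta(\pi_2)$, the second case of Lemma~\ref{lem:translation} applies. Hence $M'$ and $M(V)$ satisfy the same two-variable clauses of this language. As $\theta(0) = \varnothing$, the same two-variable conjunctions are satisfiable in them. In particular, for each $i \in I$ we can choose $v_i \in M'$ with $P_i(v_i)$.

Fix distinct names $i, i'$. Using the standard assignment in $\algebra B$, put
\[e = (P_i(x) \conj P_{i'}(y))^*, \qquad e_j = (P_i(x) \conj P_{i'}(y) \conj C_j(x,y))^*.\]
Then $e = \bigcup_{j \in J} e_j$. We claim that in $\algebra B'$ we have $e = \bigvee_{j \in J'} e_j$. Let $b \in \algebra B'$ be an upper bound of these elements, and let $j \in J \setminus J'$. Choose $j' \in J'$ not mentioned in the definition of $b$. The transposition of $j$ and $j'$ gives an automorphism fixing $b$ and taking $e_{j'}$ to $e_j$, so $e_j \leq b$. Thus $e \leq b$, proving the claim.

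By join completeness, $C_j(v_i, v_{i'})$ holds in $M'$ for some $j \in J'$. Well-order $I$ and choose such a $j$ for each $i < i'$. By the Erd\H os--Rado theorem, there are $i < i' < i''$ for which the three choices are the same colour $j$. The clause
\[P_i(x) \conj P_{i'}(y) \to \fst(\pair(x,y)) = x \conj \snd(\pair(x,y)) = y\]
holds in $M'$. Therefore $x = \pair(v_i, v_{i'})$ and $y = v_{i''}$ satisfy
\[C_j(\fst(x), \snd(x)) \conj C_j(\fst(x), y) \conj C_j(\snd(x), y).\]
This conjunction is unsatisfiable in $M(V)$, a contradiction.
\end{proof}

Together these give the second main result.

\begin{theorem}\label{thm:complete}
Let $n \geq 2$ and ${\arest} \in \sigma$.
\begin{enumerate}
\item If $(n, \sigma)$ is wild, then neither the meet-completely representable nor the join-completely representable $\sigma$-algebras can be axiomatised by a set of first-order sentences, or indeed of $L_{\infty\infty}$-sentences.
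\item If ${\wedge} \in \sigma$, then the completely representable $\sigma$-algebras form an elementary class if and only if $(n, \sigma)$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
Any set of $L_{\infty\infty}$-sentences lies in $L_{\infty\kappa}$ for some $\kappa$, so by Lemma~\ref{lem:equivalent} does not distinguish the corresponding $\algebra B$ and $\algebra B'$. By Lemma~\ref{lem:rich}, $\algebra B$ is in both classes. By Lemma~\ref{lem:incomplete} and Theorem~\ref{thm:mclean}, $\algebra B'$ is in neither. This proves the first part and one direction of the second.

For the other direction, the representable algebras are closed under subalgebras, and also under ultraproducts, by taking the ultraproduct of the bases. So they form an elementary class. The remaining conditions in Proposition~\ref{prop:elementary} are first order.
\end{proof}

\section{Axiomatisability for unary functions}\label{sec:unary}

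From now on $n = 1$. We write composition as juxtaposition and $xf$ for $f(x)$. The constants $0$ and $1 = \pi_1$ and the operation $\D$ are term definable from composition and antidomain. A \defn{test} is an element of the form $\A(f)$.

A \defn{term signature} consists of composition, antidomain, and finitely many operations each defined by a $\{\compo, \wedge, \A\}$-term. The value of such an operation at a point depends only on the cone of the point. So by the proof of Proposition~\ref{prop:tame}, representability of finite algebras is decidable for every term signature. We show that it is nevertheless undecidable which term signatures are finitely axiomatisable. This is an analogue for signatures of McKenzie's theorem on finite algebras \cite{mckenzie}, although the reduction is closer in spirit to the Adian--Rabin theorem (see \cite{lyndon-schupp}).

\begin{theorem}[Jackson and Stokes \cite{js-modal}]\label{thm:js}
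The representable $\{\compo, \A\}$-algebras are finitely axiomatisable.
\end{theorem}

Let $\mu(c,a,b)$ be the formula saying that $c \leq a$, that $c \leq b$, and that $za = zb$ implies $zc = za$ for all $z$. It holds in any algebra of partial functions in which $c = a \cap b$. The following converse uses a variant of the filter representation in \cite{js-modal}.

\begin{lemma}\label{lem:germs}
Every representable $\{\compo, \A\}$-algebra has a representation $\theta$ such that $\mu(c,a,b)$ implies $\theta(c) = \theta(a) \cap \theta(b)$.
\end{lemma}

\begin{proof}
Let the algebra consist of partial functions on $X$. For $f$ and $g$ defined at $x$, write $f \sim_x g$ if $tf = tg$ for some test $t$ defined at $x$. The new base is the disjoint union, over $x \in X$, of the sets of classes $[f]_x$. Let $\theta(a)$ send $[f]_x$ to $[fa]_x$ whenever $fa$ is defined at $x$. This is well defined and preserves composition. It preserves antidomain because $f\A(a) = \A(fa)f$. If $a$ and $b$ differ at $x$, then $\theta(a)$ and $\theta(b)$ differ at $[1]_x$.

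Assume $\mu(c,a,b)$. Certainly $\theta(c) \subseteq \theta(a) \cap \theta(b)$. If $[fa]_x = [fb]_x$, then $tfa = tfb$ for a test $t$ defined at $x$. So $tfc = tfa$, and $[fc]_x = [fa]_x$.
\end{proof}

Take a finite presentation of a group $G$, with a generating alphabet $\bar s$ closed under formal inverses and a set $W$ of relators that includes all the words $ss^{-1}$. Take also a word $w$. We regard the letters as variables and words as terms. Define the tests
\[\nu(k,l,f) = \F(kl)\F(f)\A(k\F(f)), \qquad \gamma(\bar s) = \A(\F(w)) \prod_{r \in W} \F(r).\]
Thus $\nu(k,l,f)$ holds at $x$ when $xkl = x$ and $f$ fixes $x$ but not $xk$. And $\gamma(\bar s)$ holds at $x$ when every relator fixes $x$ but $w$ does not. Let $\sigma_w$ be the term signature whose additional operations are $\F$ and
\begin{align*}
\iota(k,l,f,a,b) &= \nu(k,l,f)\,(a \wedge b),\\
o_1(\bar s, y, a, b) &= \gamma(\bar s)\A(yy)\,(ya \wedge yb),\\
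o_2(\bar s, \bar y, \bar a) &= \gamma(\bar s) \prod_{1 \leq i \leq 4} \D(y_ia_i)\A(y_iy_i)\A(y_ia_ia_i) \prod_{1 \leq i < j \leq 4} \A(y_ia_i \wedge y_ja_j).
\end{align*}
The operations $o_1$ and $o_2$ will encode graph colouring at points where $\gamma$ holds. If $w = 1$, then $\iota$ makes intersection available at all such points, and this renders them harmless.

\begin{proposition}\label{prop:finite}
If $w = 1$ in $G$, the representable $\sigma_w$-algebras are finitely axiomatisable.
\end{proposition}

\begin{proof}
There is a sequence of words from $w$ to the empty word in which each step inserts or deletes a relator. Let $K$ be the set of prefixes of these words, and let $\nu_1, \dots, \nu_m$ list the terms $\nu(k, k^{-1}, r)$ for $k \in K$ and $r \in W$.

We claim that for any partial functions $\bar s$, wherever $\gamma(\bar s)$ holds some $\nu_j$ holds. Suppose every relator fixes $x$ and no $\nu_j$ holds at $x$. We show by induction on $k \in K$ that $xkk^{-1} = x$ and every relator fixes $xk$. This is given for the empty word. If it holds for $k$, and $ks \in K$, then $xkss^{-1} = xk$, so $x(ks)(ks)^{-1} = x$. As $\nu(ks, (ks)^{-1}, r)$ fails at $x$, each relator $r$ fixes $xks$. This completes the induction. It follows that all the words in the sequence act alike on $x$. So $xw = x$, and $\gamma(\bar s)$ fails at $x$, as claimed.

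For $o \in \{o_1, o_2\}$, let $o^j$ result from the displayed definition of $o$ by replacing each intersection $a \wedge b$ by the instance of $\iota$ equal to $\nu_j(a \wedge b)$. This is a $\{\compo, \A, \F, \iota\}$-term. Take the axioms of Theorem~\ref{thm:js} and the universal closures of
\begin{gather}
\mu(\F(f), f, 1), \qquad \mu(\iota(k,l,f,a,b),\, \nu(k,l,f)a,\, b), \label{eq:mu}\\
\nu_j\, o = \nu_j\, o^j \quad (1 \leq j \leq m), \qquad \A(\nu_1) \cdots \A(\nu_m)\, o = 0. \label{eq:cases}
\end{gather}
These are valid for partial functions, the last by the claim. Given a model, represent its $\{\compo, \A\}$-reduct as in Lemma~\ref{lem:germs}. By \eqref{eq:mu}, first $\F$ and then $\iota$ are represented correctly. The equations \eqref{eq:cases} then determine $o_1$ and $o_2$ at every point, so these are represented correctly too.
\end{proof}

\begin{proposition}\label{prop:infinite}
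If $w \neq 1$ in $G$, the representable $\sigma_w$-algebras are not finitely axiomatisable.
\end{proposition}

\begin{proof}
Let $\Gamma = (V, E)$ be a simple graph with at least one edge. Orient each edge $e$, from $\src(e)$ to $\tgt(e)$. Form a base with three levels: the top $G$, the middle $G \times E$, and the bottom $G \times V$. Consider the partial functions that behave in one of the following ways on each level.
\begin{itemize}
\item On the top: undefined, $x \mapsto xg$, or $x \mapsto (xg, p)$, for some fixed $g \in G$ and $p \in E \cup V$.
\item On the middle: undefined, the identity, $(x,e) \mapsto (x, \src(e))$, or $(x,e) \mapsto (x, \tgt(e))$.
\item On the bottom: undefined or the identity.
\end{itemize}
They are closed under composition, intersection, and antidomain, so form a $\sigma_w$-algebra. Obtain $\algebra C(\Gamma)$ from it by \emph{redefining} $o_2$ to be constantly $0$.

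No function moves a point to a higher level, and a function fixing a point fixes its whole level. So $\nu$ and $\iota$ are constantly $0$. Also $\gamma(\bar s)$ can hold only on the top, since elsewhere $xss^{-1} = x$ forces $xs = x$.

\smallskip
\noindent\underline{If $\Gamma$ is a forest, then $\algebra C(\Gamma)$ is representable}\quad
Let $\chi$ be a proper $3$-colouring of the bottom, viewed as a disjoint union of copies of $\Gamma$. Identify bottom points of the same colour. Each function induces a function on the quotient, and this map $\theta_\chi$ preserves composition, $\A$, and $\F$. So it preserves $\nu$ and $\gamma$, and hence the constantly zero operation $\iota$.

Suppose $x$ is on the top and $xy$ is defined but $xyy$ is not. Then $xy$ is below the top. Since $\chi$ is proper, no two points in the cone of $xy$ are identified. So $\theta_\chi$ preserves $o_1$. If in addition $xya$ is defined but $xyaa$ is not, then $xya$ is on the bottom. The quotient has at most three bottom points, so there the term defining $o_2$ is always empty. Thus $\theta_\chi$ is a homomorphism on $\algebra C(\Gamma)$.

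Any two distinct vertices of a forest are separated by some proper $3$-colouring. Hence the disjoint union of the maps $\theta_\chi$ is a representation.

\smallskip
\noindent\underline{If $\algebra C(\Gamma)$ is representable, then $\Gamma$ is $3$-colourable}\quad
Let $\theta$ be a representation. Interpret $\bar s$ by the right multiplications by the generators, defined only on the top. Since $w \neq 1$, the element $\gamma(\bar s)$ is the identity on the top. Choose $z \in \dom(\theta(\gamma(\bar s)))$. For $p \in E \cup V$, let $y_p$ be $x \mapsto (x,p)$, defined only on the top. Let $a$ and $b$ be the source and target maps, defined only on the middle. Then
\[y_ea = y_{\src(e)}, \qquad y_eb = y_{\tgt(e)}, \qquad y_ey_e = aa = bb = 0.\]
Colour each vertex $v$ by the point $\theta(y_v)(z)$, which is defined because $\D(y_v) = \gamma(\bar s)$. As $o_1(\bar s, y_e, a, b) = 0$, adjacent vertices receive different colours. As $o_2$ is constantly $0$, the non-isolated vertices receive at most three colours.

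\smallskip
Now suppose the class is finitely axiomatisable. It is closed under subalgebras, so by the {\L}o\'s--Tarski theorem it is axiomatised by a universal sentence, with $m$ variables say. By Erd\H os \cite{erdos}, there is a graph $\Gamma$ of girth greater than $m+1$ that is not $3$-colourable. Then $\algebra C(\Gamma)$ is not representable. But any $m$ of its elements involve at most $m$ parameters $p$. They therefore lie in a subalgebra isomorphic to $\algebra C(\Gamma')$, for a subgraph $\Gamma'$ with between $1$ and $m+1$ edges. This subgraph is a forest, so $\algebra C(\Gamma)$ satisfies the sentence, a contradiction.
\end{proof}

\begin{theorem}\label{thm:unary}
No algorithm decides, given a term signature, whether the algebras of that signature representable by unary partial functions form a finitely axiomatisable class.
\end{theorem}

\begin{proof}
The signature $\sigma_w$ is computable from the presentation and the word. By Propositions~\ref{prop:finite} and~\ref{prop:infinite}, its representation class is finitely axiomatisable if and only if $w = 1$ in $G$. Apply Theorem~\ref{thm:groups}\eqref{item:nb}.
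\end{proof}

\section{Open problems}\label{sec:problems}

Proposition~\ref{prop:tame} gives decidability for all tame pairs, but not an efficient algorithm.

\begin{problem}
Is representability of finite algebras decidable in polynomial time for every tame pair $(n, \sigma)$?
\end{problem}

Undecidability excludes finite axiomatisations for the wild pairs, but it leaves room for infinite axiomatisations of a simple form.

\begin{problem}
Is there a wild pair whose representation class has a first-order axiomatisation using only finitely many variables?
\end{problem}

The proof of Theorem~\ref{thm:unary} depends on composition. Without composition, both finitely axiomatisable and non-finitely axiomatisable signatures still occur \cite{js-override}.

\begin{problem}
Given finitely many operations defined by $\{\arest, \wedge, \sqcup\}$-terms, is it decidable whether their representation class is finitely axiomatisable?
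\end{problem}

\end{document}
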